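\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sd}{\mathbin\triangle}
\newcommand{\cA}{\mathcal A}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Counting antipodes in strong $\Delta$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calvert, Dermenjian, Fink and Smith showed that a $\Delta$-matroid is strong exactly when every $k$-cube with $k\ge3$ that contains one of its antipodes contains a second.
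We strengthen both directions.
It is enough to test the $3$-cubes, and in a strong $\Delta$-matroid a $k$-cube with one antipode contains $2^{\Omega(k^{1/3})}$ of them.
For strong $\Delta$-matroids whose even lift is representable over a field we obtain the exact minimum, $2^{\lceil k/2\rceil-1}$.
We also show that Wenzel's exchange property has no analogue for two prescribed elements.
\end{abstract}

\section{Introduction}

Two bases of a matroid admit many symmetric exchanges.
By the multiple exchange theorem of Brylawski, Greene and Woodall \cite{Brylawski,Greene,Woodall}, if $B$ and $B'$ are bases then every subset of $B\setminus B'$ can be traded for a subset of $B'\setminus B$ so that both resulting sets are bases.
To put this geometrically, regard sets as vertices of a cube.
Two members $I,J$ of a set system with $|I\sd J|=k$ are opposite vertices of a unique $k$-dimensional face, or \emph{$k$-cube}, and the unordered pair they form is an \emph{antipode} of the set system in that cube.
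Multiple exchange implies that a matroid has either no antipodes or at least $2^{k/2-1}$ antipodes in each $k$-cube.

Much less is known for $\Delta$-matroids.
Call an antipode \emph{peerless} if it is the only one in its cube.
The main theorem of Calvert, Dermenjian, Fink and Smith \cite{CDFS}, recalled as Theorem~\ref{thm:CDFS} below, says that a $\Delta$-matroid is strong if and only if it has no peerless antipode in any $k$-cube with $k\ge3$.
So the number of antipodes in such a cube is zero or at least two.
Applying Wenzel's exchange property \cite{Wenzel} once for each element raises two to $\lceil k/2\rceil+1$ when $k\ge5$, and we know of no better bound in the literature.
Repeating these exchanges cannot by itself give more than a linear bound, since the family of all singletons and their complements already provides an exchange for every antipode and every element.

Our first main theorem shows that the gap above zero is superpolynomial.
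It also reduces the test for being strong to a single dimension.

\begin{maintheorem}\label{thm:A}
Let $M$ be a $\Delta$-matroid. The following are equivalent:
\begin{enumerate}
\item $M$ is strong.
\item $M$ has no peerless antipode in any $3$-cube.
\item For all $k\ge3$, every $k$-cube containing an antipode of $M$ contains at least
\[
\max\Big\{2,\ \tfrac49\big(\tfrac98\big)^{k^{1/3}}\Big\}
\]
antipodes of $M$.
\end{enumerate}
\end{maintheorem}

The implication (3)$\Rightarrow$(2) is immediate, and (2)$\Rightarrow$(1) is a short deduction from \cite{CDFS}, given in Proposition~\ref{prop:three}.
The substance is (1)$\Rightarrow$(3), which occupies Section~\ref{s:count}.
We first show that if there are few antipodes, then one of them is almost determined by a small set of coordinates.
We then study the fundamental graphs at its two ends, and show that such a set of coordinates cannot be small.

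The bound one would hope for is $2^{\lceil k/2\rceil-1}$, in agreement with matroids.
Our second main theorem establishes it whenever the even lift $\overline M$, defined in Section~\ref{ss:strong}, comes from a matrix.

\begin{maintheorem}\label{thm:B}
Let $M$ be a strong $\Delta$-matroid such that $\overline M$ is representable over some field, and let $k\ge1$.
Every $k$-cube containing an antipode of $M$ contains at least $2^{\lceil k/2\rceil-1}$ antipodes of $M$.
This bound is attained for every $k$.
\end{maintheorem}

We conjecture that representability can be dropped from Theorem~\ref{thm:B}, but we prove this only for $k\le8$ (Remark~\ref{rem:conj}).
In particular we do not claim that the exponent $1/3$ in Theorem~\ref{thm:A} is optimal.
The general case does behave differently from the classical ones.
In a matroid, any two elements of $B\sd B'$ lie in a symmetric exchange of at most four elements, by a theorem of Oki and Schwarcz \cite{OS}.
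In Example~\ref{ex:two} we give arbitrarily large even $\Delta$-matroids in which the only symmetric exchange between two complementary feasible sets that moves two given elements moves the whole ground set.

\section{Exchange properties and fundamental graphs}

We write $ab$ for $\{a,b\}$, and use $+$ and $-$ for adding and removing elements or sets.

\subsection{Strong $\Delta$-matroids}\label{ss:strong}

A \emph{$\Delta$-matroid} is a nonempty family $M$ of subsets of a finite set, called \emph{feasible} sets, such that for all $A,B\in M$ and $a\in A\sd B$ there is $b\in A\sd B$ with $A\sd\{a,b\}\in M$.
It is \emph{strong} if for all distinct $A,B\in M$ there are $a,b\in A\sd B$ with $A\sd\{a,b\},\,B\sd\{a,b\}\in M$.
In both conditions $a=b$ is allowed.
It is \emph{even} if its feasible sets all have the same parity.
Each of these classes is closed under taking the \emph{twist} $M\sd X=\{A\sd X: A\in M\}$ and under restricting to a face of the cube that meets $M$.

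\begin{theorem}[\cite{Wenzel}]\label{thm:wenzel}
Let $P$ be an even $\Delta$-matroid, $A,B\in P$ and $a\in A\sd B$.
There is $b\in(A\sd B)-a$ such that $A\sd ab$ and $B\sd ab$ both lie in $P$.
\end{theorem}

We refer to an application of this theorem as \emph{exchanging $a$ between $A$ and $B$}, and call $b$ the \emph{partner} of $a$.

Let $*$ be a new element.
Put $\overline I=I$ if $|I|$ is even and $\overline I=I+*$ otherwise, and let $\overline M=\{\overline I:I\in M\}$.
An antipode is \emph{isolated} if its cube contains no further feasible set.

\begin{theorem}[{\cite[Theorem A]{CDFS}}]\label{thm:CDFS}
For a $\Delta$-matroid $M$, each of the following is equivalent to being strong:
\begin{enumerate}
\item $\overline M$ is an even $\Delta$-matroid;
\item no $k$-cube with $k\ge3$ has a peerless antipode;
\item no $3$-cube or $4$-cube has a peerless antipode, and no larger cube has an isolated antipode.
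\end{enumerate}
\end{theorem}

We begin by discarding all but the $3$-cubes from the last condition.
Related passages from $3$-cubes to $4$-cubes appear in \cite{CDFS} and in the proof of \cite[Theorem 3.2]{Murota}.

\begin{proposition}\label{prop:three}
A $\Delta$-matroid with no peerless antipode in any $3$-cube is strong.
\end{proposition}
\begin{proof}
The $\Delta$-matroid axiom rules out isolated antipodes in dimension at least $3$.
By Theorem~\ref{thm:CDFS} it remains to rule out a peerless antipode in a $4$-cube, which after twisting is $(\emptyset,1234)$.
If all feasible subsets of $1234$ have even size, Theorem~\ref{thm:wenzel} gives a peer.
Otherwise we may assume by symmetry that $\{1\}$ is feasible.

The antipode $(1,1234)$ has a peer, say $(12,134)$.
Then $34$ is infeasible, so up to swapping $3$ and $4$ the pair $(3,14)$ is a peer of $(\emptyset,134)$.
Finally $(3,1234)$ has one of $(13,234)$, $(23,134)$, $(34,123)$ as a peer.
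These give $(\emptyset,1234)$ the peers $(1,234)$, $(14,23)$, $(12,34)$ respectively, a contradiction.
\end{proof}

For counting, we pass to even $\Delta$-matroids.
Given a set system $R$ on $E$, put
\[
\cA(R)=\{Z\subseteq E: Z\in R\text{ and }E-Z\in R\}.
\]

\begin{lemma}\label{lem:lift}
Let $M$ be a strong $\Delta$-matroid and let $I,J\in M$ with $|I\sd J|=k\ge1$.
Put $E=\overline I\sd\overline J$ and $R=\{Z\subseteq E:\overline I\sd Z\in\overline M\}$.
Then $|E|=2\lceil k/2\rceil$, and $R$ is an even $\Delta$-matroid containing $\emptyset$ and $E$.
The cube of $I$ and $J$ contains at least $|\cA(R)|/2$ antipodes of $M$.
\end{lemma}
\begin{proof}
We have $*\in E$ exactly when $k$ is odd, and $R$ is a face of a twist of the even $\Delta$-matroid $\overline M$.
For $Z\in\cA(R)$, the sets $I\sd(Z-*)$ and $J\sd(Z-*)$ form an antipode of $M$ in the given cube.
Since $|Z|$ is even, $Z-*$ determines $Z$, so each antipode arises at most twice.
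\end{proof}

\subsection{Fundamental graphs}

Let $P$ be an even $\Delta$-matroid with $\emptyset\in P$.
Its \emph{fundamental graph} has the two-element feasible sets as edges.
The next two lemmas are standard in nature (compare \cite{Bouchet,BC}), and we prove them in the forms we need.

\begin{lemma}\label{lem:pendant}
Every feasible set has a perfect matching in the fundamental graph.
If $a\in F$ has exactly one neighbour $b$ in $F$, then $F\in P$ if and only if $F-ab\in P$.
\end{lemma}
\begin{proof}
Let $F\in P$ and $a\in F$.
Exchanging $a$ between $F$ and $\emptyset$ gives a neighbour $b\in F$ of $a$ with $F-ab\in P$.
This proves the first statement by induction, and also the forward implication.
For the converse, exchange $b$ between $ab$ and $F-ab$.
A partner in $F-ab$ would be a second neighbour of $a$.
So the partner is $a$, and $F\in P$.
\end{proof}

We call the second statement the \emph{pendant rule at $a$}.

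\begin{lemma}\label{lem:cut}
Suppose the ground set of $P$ is $\Omega\sqcup\{x\}\sqcup\Omega'$ and the fundamental graph has no edge between $\Omega$ and $\Omega'$.
Let $F$ be a set of even size and put $A=F\cap\Omega$.
\begin{enumerate}
\item If $|A|$ is even, then $F\in P$ if and only if $A\in P$ and $F-A\in P$.
\item If $|A|$ is odd, then $F\in P$ if and only if $x\in F$, $A+x\in P$ and $F-A-x\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pendant}, a feasible set meeting $\Omega$ in an odd number of elements contains $x$.
Hence (2) follows from (1) with the roles of $\Omega$ and $\Omega'$ swapped.
We prove (1).

Suppose $F\in P$, and exchange some $a\in A$ between $F$ and $\emptyset$.
The partner is a neighbour of $a$, and it is not $x$ by the parity observation, so it lies in $A$.
Repeating this gives $F-A\in P$.
If $x\in F$, exchanging $x$ between $F$ and $\emptyset$ removes $x$ and, by parity again, an element of $\Omega'$.
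So in proving $A\in P$ we may assume $x\notin F$, and then the previous argument applied to $\Omega'$ does so.

Conversely, suppose $A$ and $B=F-A$ are feasible. We may assume both are nonempty, and we use induction on $|F|$.
Choose pairs $ab\subseteq A$ and $gh\subseteq B$ with $A-ab,\,B-gh\in P$, taking $g=x$ if $x\in B$.
By induction $F-ab$ and $F-gh$ are feasible.
Exchange $a$ between them.
If the partner is $b$ then $F\in P$.
Otherwise we obtain feasible sets $F-bc$ and $F-ac'$ with $\{c,c'\}=\{g,h\}$.
Both meet $\Omega$ in an odd number of elements and at least one avoids $x$, which is impossible.
\end{proof}

\section{Counting antipodes}\label{s:count}

\subsection{Shields}

\begin{definition}
Let $\cA$ be a family of subsets of $E$ and let $X\in\cA$.
A set $S\subseteq E$ is a \emph{shield} for $X$ if every $Y\in\cA$ other than $X$ satisfies
\[
|(X\sd Y)\cap S|\ge1,\qquad\text{and}\qquad |(X\sd Y)\cap S|\ge2\ \text{ if }|X\sd Y|\ge4 .
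\]
\end{definition}

Every small family has a small shield.
The proof is a weighted halving argument, in the spirit of \cite{LW}.

\begin{lemma}\label{lem:shield}
Every nonempty family $\cA$ of subsets of $E$ has a member $X$ with a shield $S$ such that $(9/8)^{|S|}\le|\cA|$.
\end{lemma}
\begin{proof}
Choose $X\in\cA$ and $S\subseteq E$ minimising
\[
\Phi(X,S)=\big(\tfrac98\big)^{|S|}\sum_{Y\in\cA}2^{-|(X\sd Y)\cap S|}.
\]
Then $(9/8)^{|S|}\le\Phi(X,S)\le\Phi(X,\emptyset)=|\cA|$.

Let $Y\in\cA$ be random, with probability proportional to its term in this sum.
For $e\notin S$ let $p_e$ be the probability that $e\in X\sd Y$.
As $\Phi(X,S+e)=\frac98(1-p_e/2)\,\Phi(X,S)$, minimality gives $p_e\le2/9$.

Suppose $X'\in\cA$ differs from $X$ in exactly $j$ elements of $S$, and in every element of a set $D\subseteq E-S$ of size $d\ge1$.
The random variable $\xi=|(X\sd Y)\cap D|$ has mean at most $2d/9$.
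By convexity,
\[
2^{-|(X'\sd Y)\cap D|}=2^{\xi-d}\le2^{-d}+(1-2^{-d})\,\xi/d .
\]
Therefore
\[
\frac{\Phi(X',S\cup D)}{\Phi(X,S)}\le2^j\big(\tfrac98\big)^d\Big(2^{-d}+\tfrac29(1-2^{-d})\Big).
\]
The right side is $11/16$ for $(j,d)=(0,1)$ and $1863/2048$ for $(j,d)=(1,3)$.
By minimality neither case occurs, so $S$ is a shield for $X$.
\end{proof}

The rest of this section shows that shields in even $\Delta$-matroids are large.

\begin{theorem}\label{thm:shield}
Let $R$ be an even $\Delta$-matroid on $E$.
If $S$ is a shield for a member $X$ of $\cA(R)$, then $|E|\le|S|^3+|S|$.
\end{theorem}

\subsection{Red and blue sets}

Fix $R$, $X$ and $S$ as in Theorem~\ref{thm:shield}, and put $T=E-S$.
After twisting by $X$ we may assume $X=\emptyset$.
Call a set \emph{red} if it lies in $R$, and \emph{blue} if its complement lies in $R$.
The red sets and the blue sets each form an even $\Delta$-matroid containing $\emptyset$, and the two play symmetric roles.
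Their fundamental graphs consist of the red edges and the blue edges.
The shield condition reads:
\begin{equation}\label{eq:H}
\parbox{0.85\textwidth}{No nonempty subset of $T$ is both red and blue, and neither is any set $Y+s$ with $s\in S$, $Y\subseteq T$ and $|Y|\ge3$.}
\end{equation}
In particular no edge inside $T$ has both colours.
For $s\in S$ define
\[
K_s=\{x\in T: sx\text{ is both red and blue}\}.
\]
Exchanging $x\in T$ between $\emptyset$ and $E$ gives an edge at $x$ with both colours.
Hence
\begin{equation}\label{eq:cover}
T=\bigcup_{s\in S}K_s .
\end{equation}
For $U\subseteq T$, let $\alpha_{\mathrm r}(U)$ and $\alpha_{\mathrm b}(U)$ be the independence numbers of the red and blue graphs on $U$.

\begin{lemma}\label{lem:gallai}
For every $U\subseteq K_s$ we have $|U|\le\alpha_{\mathrm r}(U)\,\alpha_{\mathrm b}(U)$.
\end{lemma}
\begin{proof}
We may assume $|U|\ge2$.
Colour a pair in $U$ grey if it is neither red nor blue.
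No triangle uses all three colours.
Indeed, if $xy$ is red, $yz$ is blue and $xz$ is grey, then $\{s,x,y,z\}$ is red by the pendant rule at $z$ and blue by the pendant rule at $x$, contrary to \eqref{eq:H}.
By Gallai's theorem \cite{Gallai}, such a colouring admits a partition of $U$ into at least two parts, such that any two parts are joined in a single colour and at most two colours occur between parts.

Suppose the red and blue graphs on $U$ are both connected.
Then those two colours are red and blue, and on a set of representatives of the parts the red and blue graphs are complementary and connected.
By Seinsche's theorem \cite{Seinsche}, a connected graph on at least two vertices with connected complement has an induced path on four vertices.
These four vertices induce a path in both colours.
By the pendant rule they form a set that is red and blue, contrary to \eqref{eq:H}.

So without loss of generality $U$ splits into nonempty sets $U_1,U_2$ with no red edge between them.
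Then $\alpha_{\mathrm r}(U)=\alpha_{\mathrm r}(U_1)+\alpha_{\mathrm r}(U_2)$ and $\alpha_{\mathrm b}(U)\ge\alpha_{\mathrm b}(U_i)$, and the lemma follows by induction.
\end{proof}

\subsection{Bounding independent sets}

Fix $s\in S$.
We will show that $\alpha_{\mathrm r}(K_s)\le|S|$.
Write $r(Y)$ for the largest size of a blue subset of $Y$. This is always even.

\begin{definition}
An \emph{obstruction} is a pair $(U,Z)$, where $U\subseteq K_s$ is nonempty and contains no red edge and $Z\subseteq T-U$, such that
\begin{enumerate}
\item[(O1)] every $z\in Z$ has a red neighbour in $U$;
\item[(O2)] $r(Z+x)>r(Z)$ for every $x\in U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exists}
If $\alpha_{\mathrm r}(K_s)>|S|$, then there is an obstruction.
\end{lemma}
\begin{proof}
Let $U_0\subseteq K_s$ contain no red edge, with $|U_0|>|S|$.
Call a pair $(U,Z)$ with $U\subseteq U_0$ and $Z\subseteq T-U_0$ \emph{forbidden} if no red set contains $U$ and avoids $Z$.
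The pair $(U_0,T-U_0)$ is forbidden, since a perfect matching of such a red set would match $U_0$ into $S$.
Let $(U,Z)$ be an inclusion-minimal forbidden pair.
As $\emptyset$ is red, $U$ is nonempty.

Let $z\in Z$.
By minimality there is a red set $G\supseteq U$ with $G\cap Z=\{z\}$.
Exchange $z$ between $G$ and $\emptyset$, with partner $b$.
The red set $G-zb$ avoids $Z$, so $b\in U$.
As $zb$ is red, (O1) holds.

Let $x\in U$.
By minimality there is a red set $G$ avoiding $Z$ with $G\cap U=U-x$.
Let $F\subseteq Z$ be a blue set of size $r(Z)$.
Exchange $x$ between the blue sets $F$ and $E-G\supseteq F$, with partner $b$.
Then $F+xb$ is blue and $G+xb$ is red.
The latter contains $U$, so it meets $Z$, and thus $b\in Z$.
This gives (O2).
\end{proof}

The following is the main step.
We find a class of elements of $U$ which, together with the elements of $Z$ whose red neighbours in $U$ all lie in that class, can be split off using Lemma~\ref{lem:cut}.

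\begin{proposition}\label{prop:none}
There is no obstruction.
\end{proposition}
\begin{proof}
Suppose $(U,Z)$ is an obstruction with $|U|$ as small as possible.
For $z\in Z$ let $\rho(z)$ be the set of red neighbours of $z$ in $U$.
Three distinct elements $a,b,c\in T$ form a \emph{blue triple} $abc$ if $\{s,a,b,c\}$ is blue.
By Lemma~\ref{lem:pendant}, a blue triple contains a blue edge.
We record three facts.
\begin{enumerate}
\item[(F1)] If $z\in Z$, $x\in\rho(z)$ and $x'\in U-\rho(z)$, then $xx'z$ is not a blue triple.
\item[(F2)] In the same situation, if $x'z$ is blue then so is $xx'$.
\item[(F3)] If $abc$ is a blue triple and $w\in U-\{a,b,c\}$, then one of $wab$, $wac$, $wbc$ is a blue triple.
\end{enumerate}
For (F1), the set $\{s,x,x',z\}$ is red by the pendant rule at $x'$, so \eqref{eq:H} applies.
If (F2) failed, this set would be blue by the pendant rule at $x$.
For (F3), exchange $w$ between the blue sets $sw$ and $\{s,a,b,c\}$.

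For $x,x'\in U$, write $x\sim x'$ if $x=x'$, or if $xx'$ is not blue and no blue triple in $U$ contains both.
Related elements have the same blue neighbours in $U$: if $wx$ is blue and $wx'$ is not, then $xx'w$ is a blue triple by the pendant rule at $x'$.
Now suppose $x\sim w\sim x'$ for distinct $x,w,x'$.
Then $xx'$ is not blue, since $wx'$ is not.
By (F3), a blue triple in $U$ containing $x$ and $x'$ would give one containing $w$ and one of $x,x'$.
So $\sim$ is an equivalence relation.

Choose $x_0\in U$ with the most blue neighbours in $U$, and let $C$ be its class.
Put
\[
\Omega=\{z\in Z:\rho(z)\subseteq C\},\qquad U'=U-C,\qquad Z'=Z-\Omega .
\]
There is no blue edge inside $C$, so by (F2) there is none between $C$ and $\Omega$.
By (O2), $x_0$ has a blue neighbour in $Z$.
Hence $Z'$ is nonempty, and therefore so is $U'$.
The pair $(U',Z')$ satisfies (O1).
We will show that it satisfies (O2), contradicting minimality.

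\begin{claim}\label{cl:one}
If $z\in\Omega$, $x\in\rho(z)$ and $y\in U'\cup Z'$, then $xzy$ is not a blue triple.
\end{claim}
\begin{proof}
For $y\in U'$ this is (F1).
Suppose $y\in Z'$ and $\{s,x,z,y\}$ is blue.
Let $x'$ be any element of $\rho(y)-C$.
The set $\{x,z,x',y\}$ is red by the pendant rule at $x'$, so it is not blue.

Assume $xx'$ is blue, and exchange $x'$ between the blue sets $xx'$ and $\{s,x,z,y\}$.
The partner cannot be $z$, as $xz$ is not blue.
It cannot be $s$, as $\{x,z,x',y\}$ is not blue.
It cannot be $y$, by (F1).
Hence $xx'$ is not blue.
As $x'$ was arbitrary and $x\in C$, the element $x$ has no blue neighbour in $\rho(y)\cup C$.

It follows that $xy$ is not blue: either it is red, or (F2) applies.
By (F2), $x'z$ is not blue either.
Thus $x$ and $x'$ have no blue neighbours in $\{x,x',z,y\}$.
The pendant rule at $x$ in $\{s,x,z,y\}$ shows that $zy$ is blue.

Next we find a blue neighbour $w\in U$ of $x$ such that $xx'w$ is a blue triple.
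If some blue neighbour $w\in U$ of $x$ is not a blue neighbour of $x'$, it works by the pendant rule at $x'$.
Otherwise, as $x$ has as many blue neighbours in $U$ as $x_0$, the elements $x$ and $x'$ have the same blue neighbours in $U$.
Since $x\not\sim x'$, there is a blue triple $xx'w$ in $U$.
It contains a blue edge, so $wx$ is blue.

Consider $Y=\{s,w,x,x',z,y\}$.
As $w\notin\rho(y)\cup C$, the only red neighbour of $w$ in $Y$ is $s$.
So $Y$ is red by the pendant rule.
Now exchange $z$ between the blue sets $zy$ and $\{s,w,x,x'\}$.
The partner is not $x$ or $x'$, as these are not blue neighbours of $y$.
It is not $s$ or $w$, as neither $\{w,x,x',z\}$ nor $\{s,x,x',z\}$ has a blue perfect matching.
So the partner is $y$ and $Y$ is blue, contrary to \eqref{eq:H}.
\end{proof}

\begin{claim}\label{cl:two}
If $z\in\Omega$ and $y\in U'\cup Z'$, then $x_0zy$ is not a blue triple.
\end{claim}
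\begin{proof}
Suppose it is, and take $x\in\rho(z)$.
By Claim~\ref{cl:one}, $xzy$ is not a blue triple, so $x\ne x_0$.
The triple $xx_0z$ contains no blue edge.
So (F3) shows that $xx_0y$ is a blue triple.
As $x\sim x_0$, we have $y\in Z'$.

The element $y$ is a blue neighbour of one of $x,x_0$, and then by (F2) it is not a red neighbour of the other.
So $x,x_0\notin\rho(y)$.
Take $w\in\rho(y)$.
Neither $wxy$ nor $wx_0y$ is a blue triple by (F1), and $wxx_0$ is not one since $x\sim x_0$.
This contradicts (F3).
\end{proof}

Let $P$ be the twist by $sx_0$ of the family of blue subsets of $V=\Omega\cup U'\cup Z'\cup\{s,x_0\}$.
It is an even $\Delta$-matroid containing $\emptyset$.
Its fundamental graph has no edge from $\Omega$ to $U'\cup Z'$, by Claim~\ref{cl:two}.
It has none from $\Omega$ to $s$, since $x_0$ has no blue neighbour in $\Omega$.
So Lemma~\ref{lem:cut} applies with $x=x_0$.
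Undoing the twist gives the following, for $F\subseteq V$ of even size and $A=F\cap\Omega$.
\begin{enumerate}
\item[(a)] If $|A|$ is even, then $F$ is blue if and only if $A$ and $F-A$ are blue.
\item[(b)] If $|A|$ is odd, then $F$ is blue if and only if $x_0\notin F$ and both $A+s$ and $F-A+x_0$ are blue.
\end{enumerate}
(In (a), the lemma says that $F$ is blue if and only if $A\in P$ and $F-A$ is blue. The case $F=A$ shows that $A\in P$ if and only if $A$ is blue.)

Put $p=r(\Omega)$ and $q=r(Z')$, so that $r(Z)\ge p+q$ by (a).
By (O2) there is a blue set $F\subseteq Z+x_0$ with $x_0\in F$ and $|F|\ge r(Z)+2$.
By (b) it meets $\Omega$ in an even number of elements.
By (a), the set $G=F-\Omega$ is blue and $|G|\ge r(Z)+2-p$.
If $A\subseteq\Omega$ and $A+s$ is blue, then (b) shows that $A\cup(G-x_0)$ is a blue subset of $Z$.
Hence
\begin{equation}\label{eq:odd}
|A|\le p-1\qquad\text{whenever }A\subseteq\Omega\text{ and }A+s\text{ is blue.}
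\end{equation}

Finally let $x'\in U'$.
By (O2) there is a blue set $F'\subseteq Z+x'$ with $|F'|\ge p+q+2$.
Put $A=F'\cap\Omega$.
If $|A|$ is even, then by (a) the set $F'-A$ is a blue subset of $Z'+x'$ of size at least $q+2$.
If $|A|$ is odd, then by (b) and \eqref{eq:odd} the set $F'-A+x_0$ is blue of size at least $q+4$.
Exchanging $x_0$ between it and $\emptyset$ leaves a blue subset of $Z'+x'$ of size at least $q+2$.
In both cases $r(Z'+x')>r(Z')$.
So $(U',Z')$ is a smaller obstruction, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shield}]
Lemma~\ref{lem:exists} and Proposition~\ref{prop:none} give $\alpha_{\mathrm r}(K_s)\le|S|$ for every $s\in S$.
Swapping the colours gives $\alpha_{\mathrm b}(K_s)\le|S|$.
So $|K_s|\le|S|^2$ by Lemma~\ref{lem:gallai}, and $|T|\le|S|^3$ by \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
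Only (1)$\Rightarrow$(3) remains, and the lower bound $2$ is part of Theorem~\ref{thm:CDFS}.
Given an antipode in a $k$-cube, take $E$ and $R$ as in Lemma~\ref{lem:lift}, and let $S$ be the shield that Lemma~\ref{lem:shield} provides for $\cA(R)$.
By Theorem~\ref{thm:shield} we have $k\le|E|\le(|S|+1)^3$.
So the number of antipodes in the cube is at least
\[
\tfrac12|\cA(R)|\ \ge\ \tfrac12\big(\tfrac98\big)^{k^{1/3}-1}\ =\ \tfrac49\big(\tfrac98\big)^{k^{1/3}}.\qedhere
\]
\end{proof}

\section{Antipodes from Pfaffians}

\subsection{The representable case}

For an alternating matrix $A$ over a field, let $D(A)$ be the family of sets $Z$ for which the principal submatrix $A[Z]$ is nonsingular.
An even $\Delta$-matroid is \emph{representable} if it is a twist of some $D(A)$.
By principal pivoting, a representable even $\Delta$-matroid containing $\emptyset$ is itself of the form $D(A)$ \cite{Bouchet}.

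We prove a multiple exchange theorem for these $\Delta$-matroids.
Its last step is the usual argument for the bound of Frankl and Pach on the support of a null design \cite{FP}.

\begin{proposition}\label{prop:pfaffian}
Let $A=(a_{ij})$ be a nonsingular alternating matrix indexed by $E$, with $|E|=2m$, and put $\cA=\cA(D(A))$.
\begin{enumerate}
\item There is $S\subseteq E$ with $|S|\ge m$ such that every subset of $S$ equals $Z\cap S$ for some $Z\in\cA$.
\item Every set $T\subseteq E$ with $|T|>m$ contains a nonempty member of $\cA$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take variables $t_e$ for $e\in E$.
The expansion of the Pfaffian of a sum of two matrices \cite[Lemma 4.2]{Stembridge} gives
\[
f(t):=\Pf\big((1-t_it_j)\,a_{ij}\big)=\sum_{Z\subseteq E,\ |Z|\text{ even}}\pm\Pf A[Z]\,\Pf A[E-Z]\prod_{e\in Z}t_e .
\]
So $f$ is a multiaffine polynomial whose monomials are indexed by $\cA$, and its constant term is nonzero.

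Substitute $t_e=1+u_e$.
No entry of the matrix has a constant term in $u$, so every monomial of $f$ in $u$ has degree at least $m$.
Let $c\prod_{e\in S}u_e$ be a nonzero term of least degree.
Setting $t_e=1$ for all $e\notin S$ turns $f$ into $c\prod_{e\in S}(t_e-1)$.
Every subset of $S$ indexes a monomial of this product, which proves (1).

For (2), set $t_e=1$ on $T$ and $t_e=0$ elsewhere.
The matrix now has a zero principal block of size greater than $m$, so $f$ vanishes at this point.
Some monomial supported in $T$ other than the constant term must therefore occur in $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The $\Delta$-matroid $R$ of Lemma~\ref{lem:lift} is $D(A)$, where $A$ is the principal submatrix on $E$ of a matrix representing $\overline M\sd\overline I$.
Proposition~\ref{prop:pfaffian}(1) gives $|\cA(R)|\ge2^{\lceil k/2\rceil}$, and the bound follows.

For sharpness, partition a $k$-set into $\lfloor k/2\rfloor$ pairs and at most one singleton, and let $M$ consist of all unions of parts.
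Then $\overline M$ consists of all unions of $\lceil k/2\rceil$ disjoint pairs, and is represented by a block diagonal matrix.
The $2^{\lceil k/2\rceil}$ feasible sets of $M$ form exactly $2^{\lceil k/2\rceil-1}$ antipodes in the full cube.
\end{proof}

\subsection{Beyond representability}

Proposition~\ref{prop:pfaffian}(2) is the analogue of a second exchange theorem of Greene for matroids \cite{Greene2}.
If it held for all even $\Delta$-matroids, every shield would have size at least $|E|/2$.
It fails even when $T$ omits just two elements.
This is why the definition of a shield also controls the sets that differ from $X$ in one element of $S$.

\begin{example}\label{ex:two}
Partition $E$ into two singletons $\{i\}$, $\{j\}$ and at least two pairs.
Let $R$ consist of $\emptyset$ and all sets that meet exactly two parts in an odd number of elements.
We check that $R$ is an even $\Delta$-matroid, by finding $b\in A\sd B$ with $A\sd ab\in R$ for given $A,B\in R$ and $a\in A\sd B$.
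\begin{itemize}
\item If $A=\emptyset$, take $b\in B$ in a different part from $a$.
\item If $A\neq\emptyset$ and the part of $a$ is a pair contained in $A\sd B$, take its other element.
\item Otherwise $A$ and $B$ have different parities on the part of $a$.
If $B\ne\emptyset$, there is a part on which their parities differ the opposite way, and we take the element of $A\sd B$ in it.
If $B=\emptyset$, we take $b$ in a pair of the partition contained in $A$. When there is no such pair, $|A|=2$ and we take the other element of $A$.
\end{itemize}
Both $\emptyset$ and $E$ are feasible.
A feasible set $Z$ containing $i$ and $j$ is a union of parts, so $E-Z$ is feasible only if it is empty.
Thus $E$ is the only member of $\cA(R)$ containing both $i$ and $j$, and $\emptyset$ is the only member avoiding both.
\end{example}

\begin{remark}\label{rem:conj}
The bound of Theorem~\ref{thm:B} holds for all strong $\Delta$-matroids when $k\le8$.
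For $k\le4$ it follows from Theorem~\ref{thm:CDFS}.
Otherwise take $R$ as in Lemma~\ref{lem:lift}, and let $H$ be the graph of two-element members of $\cA(R)$, with $h$ edges.
By Theorem~\ref{thm:wenzel}, $H$ has no isolated vertex, and it provides $1+h$ antipodes together with $(\emptyset,E)$.
This settles $|E|=6$, and also $|E|=8$ with $h\ge7$.

Let $|E|=8$ and $h\in\{4,5,6\}$.
Then $H$ has at most $\binom{2h-7}{2}$ paths of length two, so at least $6h-2\binom{2h-7}{2}$ triples span exactly one edge.
This number is $24$, $24$, $16$ in the three cases.
Exchanging the third element between that edge and its complement shows that each such triple lies in a four-element member of $\cA(R)$.
A complementary pair of four-element sets covers eight triples, so there are at least $3$, $3$, $2$ further antipodes respectively, and at least $8$ in all.

We do not know whether the bound holds for $k\ge9$, or whether Theorem~\ref{thm:A} holds with a bound exponential in $k$.
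\end{remark}

\end{document}
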